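\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmcite}{Theorem}
\renewcommand{\thethmcite}{\Alph{thmcite}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathbf V}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\cc}{\bm c}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}

\title[A short proof of the $\mathfrak{sl}_3$ Toda Ward identities]{A short proof of the local Ward identities in the $\mathfrak{sl}_3$ Toda conformal field theory}
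\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cercl\'e and Huang showed that the correlation functions of the probabilistic $\mathfrak{sl}_3$ Toda theory obey Ward identities of spin two and three, with explicit descendant fields. We give a short proof of their theorem, for their regularization and in the whole range of the Seiberg bounds. The algebra is reduced to a partial fraction decomposition. The singular limits are handled by one estimate: an observable of spin $n$ localized in a disc of radius $r$ has expectation at most $r^{n-o(1)}$ times its $L^2$ norm. No freezing estimate and no a priori regularity of the correlation functions are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toda theory and its two currents}
The $\mathfrak{sl}_3$ Toda conformal field theory describes a random field $\varphi$ on the Riemann sphere with values in a Euclidean plane $\mathfrak a$. Formally it is a free field weighted by $\exp(-\sum_{i=1,2}\mu_i\int e^{\gamma\ps{e_i,\varphi}})$, where $e_1,e_2$ are the simple roots. Its basic observables are the vertex operators $V_\alpha(z)=e^{\ps{\alpha,\varphi(z)}}$. Besides the stress-energy tensor, the theory has a holomorphic current of spin three \cite{Za,FL}. Both currents are differential polynomials in $J=\partial\varphi$, where $\partial$ is the Wirtinger derivative:
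\begin{equation}\label{eq:currents}
\mathbf T[J]=\ps{Q,\partial J}-\ps{J,J},\qquad
\mathbf W[J]=-\frac{q^2}8\ps{h_2,\partial^2J}+\frac q4\sB(\partial J,J)+\frac13\sC(J,J,J).
\end{equation}
The constants $q,Q,h_j$ and the multilinear forms $\sB,\sC$ are given in Subsection~\ref{sub:lie}.

The local Ward identities say that inserting a current at $z_0$ in a correlation function produces a rational function of $z_0$, with prescribed polar parts. These involve the numbers $\Delta_\alpha=\ps{\frac\alpha2,Q-\frac\alpha2}$ and $w(\alpha)=\prod_{j=1}^3\ps{\alpha-Q,h_j}$, and the polynomials
\begin{equation}\label{eq:desc}
\begin{split}
\mathbf W^\alpha_{-1}[J]&=-q\sB(\alpha,J)-2\sC(\alpha,\alpha,J),\\
\mathbf W^\alpha_{-2}[J]&=q\big(\sB(\partial J,\alpha)-\sB(\alpha,\partial J)\big)-2\sC(\alpha,\alpha,\partial J)+4\sC(\alpha,J,J).
\end{split}
\end{equation}

\subsection{The Ward identities in the probabilistic framework}
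The theory was constructed by Cercl\'e, Rhodes and Vargas \cite{CRV}, following the construction of Liouville theory in \cite{DKRV}. One mollifies the field at scale $\eps$ and, when a current sits at $z_0$, switches off the potential within distance of order $\delta$ from $z_0$. This gives regularized correlation functions $\ps{F\,\V_\eps}_\delta$, where $\V_\eps=\prod_{k=1}^NV_{\alpha_k,\eps}(z_k)$; see Subsection~\ref{sub:proba}. Our purpose is to give a short proof of the following result, which is \cite[Theorem 1.1]{CH}.

\begin{theorem}[Cercl\'e--Huang]\label{thm:main}
Let $\gamma\in(0,\sqrt2)$ and $\mu_1,\mu_2>0$. Let $z_0,\dots,z_N\in\C$ be distinct, and let $\alpha_1,\dots,\alpha_N\in\mathfrak a$ satisfy the Seiberg bounds
\begin{equation}\label{eq:seiberg}
\Big\langle\sum_{k=1}^N\alpha_k-2Q,\omega_i\Big\rangle>0,\qquad \ps{Q-\alpha_k,e_i}>0\qquad(i=1,2,\ \ 1\le k\le N).
\end{equation}
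Then the following limits exist as $(\delta,\eps)\to(0,0)$, for $j=1,2$ and $1\le l\le N$:
\begin{align*}
\ps{\V}&:=\lim\ps{\V_\eps}_\delta,&
\mathcal W^{(l)}_{-j}\ps{\V}&:=\lim\big\langle\mathbf W^{\alpha_l}_{-j}[\partial\varphi_\eps](z_l)\V_\eps\big\rangle_\delta,\\
\ps{\mathbf T(z_0)\V}&:=\lim\big\langle\mathbf T[\partial\varphi_\eps](z_0)\V_\eps\big\rangle_\delta,&
\ps{\mathbf W(z_0)\V}&:=\lim\big\langle\mathbf W[\partial\varphi_\eps](z_0)\V_\eps\big\rangle_\delta.
\end{align*}
The function $\ps\V$ is $C^1$ in each $z_l$, and
\begin{align}
\ps{\mathbf T(z_0)\V}&=\sum_{l=1}^N\Big(\frac{\Delta_{\alpha_l}}{(z_0-z_l)^2}+\frac{\partial_{z_l}}{z_0-z_l}\Big)\ps\V,\label{eq:wardT}\\
\ps{\mathbf W(z_0)\V}&=-\frac18\sum_{l=1}^N\Big(\frac{w(\alpha_l)}{(z_0-z_l)^3}+\frac{\mathcal W^{(l)}_{-1}}{(z_0-z_l)^2}+\frac{\mathcal W^{(l)}_{-2}}{z_0-z_l}\Big)\ps\V.\label{eq:wardW}
\end{align}
\end{theorem}

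The proof in \cite{CH} extends the method of Kupiainen, Rhodes and Vargas for Liouville theory \cite{KRV}; see also \cite{Oik,Zhu}. Gaussian integration by parts turns both sides into singular integrals in up to three variables. These are rearranged by symmetrization and repeated integration by parts. Their convergence rests on fusion estimates, which come from the freezing phenomenon for Gaussian multiplicative chaos, and on the argument showing that correlation functions are $C^2$. Cercl\'e and Huguenin \cite{CHu} treat the theory with a boundary, also by explicit computation, and remove the mollification before the other cutoffs. The geometric approach of Wu and Xu \cite{WX} concerns Liouville theory and the Virasoro algebra.

We do not expand the two sides. The proof has two ingredients.
\begin{itemize}
\item \emph{Observables with spin are small} (Proposition~\ref{prop:spin}). Near a marked point, the angular Fourier modes of the field are Ornstein--Uhlenbeck processes. Their semigroup contracts functions of spin $n$ at rate $n$, and a nonnegative rotation invariant potential cannot slow this down. The resulting factor $r^{n-o(1)}$ compensates for the size $r^{-n}$ of a current or a descendant at scale $r$. This gives all the limits in Theorem~\ref{thm:main}, and differentiability.
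\item \emph{The Ward identities are partial fraction decompositions} (Proposition~\ref{prop:bulk}). Cut small holes in the potential around all marked points. Gaussian integration by parts replaces $\partial\varphi$ by the rational function generated by finitely many point charges. The poles at the $z_l$ give the right-hand sides. The poles at the other charges give total derivatives. What remains is supported on the edges of the holes, and is small by the first ingredient.
\end{itemize}
The two spins are treated together, and $\delta,\eps$ may tend to zero at any relative speed.

Several of these ideas have precedents. The total derivative expresses that the currents commute with screening operators \cite{FL,FF}. Cercl\'e \cite{Cer2} used this property to prove Ward identities for Dotsenko--Fateev integrals, where the number of charges is fixed by a neutrality condition. Holes around insertions and the associated boundary terms appear in \cite{Cer1,CHu}. The Ornstein--Uhlenbeck description with a Feynman--Kac weight is that of \cite{GKRV}. Bounding momentum by energy, and controlling perturbations by hypercontractivity, are classical in constructive field theory \cite{Nel,GJ}. We have not seen them applied to the descendant fields of Toda theory.

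Section~\ref{sec:background} contains the definitions and the results we quote. Section~\ref{sec:reg} proves that the limits exist, and Section~\ref{sec:ward} proves the identities. Three moment bounds are proved in Section~\ref{sec:aux}.

\section{Background on the probabilistic construction}\label{sec:background}

\subsection{The Lie algebra}\label{sub:lie}
Let $\mathfrak a=\{u\in\R^3:u_1+u_2+u_3=0\}$, with the Euclidean product extended bilinearly to $\mathfrak a\otimes\C$. Define $h_j\in\mathfrak a$ by $\ps{h_j,u}=u_j$. The simple roots are $e_1=(1,-1,0)$ and $e_2=(0,1,-1)$, with dual basis $\omega_1=h_1$, $\omega_2=-h_3$. Set $q=\gamma+\frac2\gamma$, $Q=(q,0,-q)$, and
\[
\sB(u,v)=(u_2-u_1)v_1+(u_3-u_2)v_3,\qquad \sC(u,v,w)=u_1v_2w_3+v_1w_2u_3+w_1u_2v_3 .
\]

\subsection{The probabilistic framework}\label{sub:proba}
Let $\hat g(x)=4(1+|x|^2)^{-2}$, and let $X$ be the $\mathfrak a$-valued Gaussian free field with
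\[
\E\big[\ps{u,X(x)}\ps{v,X(y)}\big]=\ps{u,v}\Big(\ln\frac1{|x-y|}-\frac14\ln\hat g(x)-\frac14\ln\hat g(y)+\ln2-\frac12\Big).
\]
Put $\varphi=X+\frac Q2\ln\hat g+\cc$ and $\nu[F]=\int_{\mathfrak a}e^{-2\ps{Q,\cc}}\E[F(\varphi)]d\cc$. Fix a smooth radial probability density $\eta$ with compact support, which we may take in the unit disc. Write $\eta_s=s^{-2}\eta(\cdot/s)$, $\varphi_s=\varphi*\eta_s$, and likewise for other fields. Fix a smooth $\theta:\R_+\to[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Set $\theta_r(x)=\theta(|x|/r)$ and $\theta_0=1$. The regularized objects of \cite{CH} are
\begin{gather*}
V_{\alpha,\eps}(x)=\hat g(x)^{\Delta_\alpha}e^{\ps{\alpha,X_\eps(x)+\cc}-\frac12\E[\ps{\alpha,X_\eps(x)}^2]},\\
\ps{F\,\V_\eps}_\delta=\nu\Big[F\,\V_\eps\exp\Big(-\sum_{i=1,2}\mu_i\int\theta_\delta(x-z_0)V_{\gamma e_i,\eps}(x)d^2x\Big)\Big].
\end{gather*}

\begin{remark}
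For $m,m'\ge1$, rotation invariance makes the covariance of $\partial^mX_\eps(z)$ and $\partial^{m'}X_\eps(z)$ vanish. So the Wick products of \cite{CH} are ordinary products. Taking $\eta$ radial is the convention of \cite{KRV}, and such a symmetry is implicit in \cite{CH}. Without it, contracting $\partial^2\varphi_\eps(z_l)$ with $V_{\alpha_l,\eps}(z_l)$ would add a multiple of $\eps^{-2}\sC(\alpha_l,\alpha_l,\alpha_l)$ to the second descendant.
\end{remark}

Besides Girsanov's theorem we use two standard results.

\begin{thmcite}[\cite{Kah,RV,Ber}]\label{thm:gmc}
The measures $M_{i,\eps}=e^{\gamma\ps{e_i,X_\eps}-\frac{\gamma^2}2\E[\ps{e_i,X_\eps}^2]}\hat g\,d^2x$ converge weakly in probability to a finite measure $M_i$ without atoms, and $M_{i,\eps}(A)\to M_i(A)$ in $L^1$ for each Borel set $A$. For every disc $D$ and $m>0$, $\sup_{\eps\le1}\E[M_{i,\eps}(D)^{-m}]<\infty$. The same holds on bounded sets for $X$ minus one of its circle averages.
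\end{thmcite}

\begin{thmcite}[Hypercontractivity \cite{Nel}]\label{thm:nelson}
Let $y(t)$ be a countable family of independent stationary Ornstein--Uhlenbeck processes with rates at least $1$. If $|t-t'|\ge\ln3$ and $F_1,F_2\ge0$, then $\E[F_1(y(t))F_2(y(t'))]\le\|F_1\|_{4/3}\|F_2\|_{4/3}$.
\end{thmcite}

\subsection{Correlation functions with a cutoff}
Computing the variance of $X_\eps$ gives $V_{\alpha,\eps}=\varpi_\eps^{\Delta_\alpha}U_\alpha$, where
\[
U_\alpha(x)=(\kappa\eps)^{|\alpha|^2/2}e^{\ps{\alpha,\varphi_\eps(x)}},\qquad \varpi_\eps=\hat g\,e^{-(\ln\hat g)*\eta_\eps}=1+O(\eps^2)\ \text{ uniformly on }\C,
\]
and $\kappa>0$ depends only on $\eta$. Let $\M_i(dx)=\mu_iU_{\gamma e_i}(x)d^2x$, $\M=\M_1+\M_2$ and $\M(f)=\int f\,d\M$.

Set $\alpha_0=0$ and fix $R\le1$ such that the discs $D(z_k,3R)$, $0\le k\le N$, are disjoint. A \emph{cutoff} is a measurable $f:\C\to[0,2]$ with $f\ge\frac14$ outside the discs $D(z_k,R)$. Define
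\[
[F]_f=\nu\Big[F\prod_{k=1}^NU_{\alpha_k}(z_k)\,e^{-\M(f)}\Big].
\]
Since $\Delta_{\gamma e_i}=1$,
\begin{equation}\label{eq:dictionary}
\ps{F\,\V_\eps}_\delta=(1+O(\eps^2))\,[F]_{\varpi_\eps\theta_\delta(\cdot-z_0)}.
\end{equation}
Throughout, $\eps$ is small compared with $R$. The constants in $\lesssim$ do not depend on $\eps$, $\cc$, the cutoff or the small radii unless stated, and they are locally uniform in the points $z_k$.

Let $\ell_s=\ln|\cdot|*\eta_s$ and $\bar\alpha=\sum_k\alpha_k-2Q$. Girsanov's theorem and a translation of $\cc$ give
\begin{equation}\label{eq:girsanov}
[F]_f=Z_\eps\int_{\mathfrak a}e^{\ps{\bar\alpha,\cc}}\,\E\Big[\big(Fe^{-\M(f)}\big)\Big(X-\sum_k\alpha_k\ell_\eps(\cdot-z_k)-\frac{\bar\alpha}4\ln\hat g+\cc\Big)\Big]d\cc,
\end{equation}
where the constant $Z_\eps$ converges, locally uniformly in the $z_k$. For the field in \eqref{eq:girsanov}, $\M_i$ is $e^{\gamma\ps{e_i,\cc}}M_{i,\eps}$ times a deterministic density. Outside any neighbourhood of the $z_k$, this density is bounded and converges uniformly.

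Put $\Lambda=1+e^{\gamma\ps{e_1,\cc}}+e^{\gamma\ps{e_2,\cc}}$. Consider a field $X+h+\cc$, possibly with a circle average subtracted from $X$, where $h$ is deterministic and bounded near a disc $D$. The negative moments in Theorem~\ref{thm:gmc} give
\begin{equation}\label{eq:damp}
\E\big[e^{-t\M(D)}\big]\lesssim\Lambda^{-m}\qquad\text{for all fixed }t,m>0.
\end{equation}
By the first Seiberg bound, $e^{\ps{\bar\alpha,\cc}}\Lambda^{-m}$ is integrable for large $m$. This dominates every integral over $\cc$ below.

\section{Existence and regularity of the limits}\label{sec:reg}

\subsection{Gaussian integration by parts}
For $s\ge\eps$ let $K_s=2\partial(\ell_s*\eta_\eps)$, and write $K=K_\eps$. The function $\ell_s*\eta_\eps$ is smooth, radial, and equal to $\ln|x|$ for $|x|\ge s+\eps$. Hence, for $m\ge0$,
\begin{equation}\label{eq:K}
K_s(x)=\frac1x\ \text{ if }|x|\ge s+\eps,\qquad\partial^mK_s(0)=0,\qquad|\nabla^mK_s(x)|\lesssim(|x|+s)^{-m-1}.
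\end{equation}

Let $u:\C\to\mathfrak a$ be smooth and compactly supported, with zero integral. Put $\xi=\int\ps{u,\varphi}$ and $\check u=-\ln|\cdot|*u$, a bounded function. The Girsanov shift associated with $\xi$ is $\check u-\frac14\int u\ln\hat g$. Absorbing the constant into $\cc$ produces a factor that cancels the mean of $\xi$, so $\nu[e^{t\xi}F]=e^{t^2\operatorname{Var}(\xi)/2}\nu[F(\varphi+t\check u)]$. Differentiating gives
\begin{equation}\label{eq:ibp}
\nu[\xi F]=\nu[D_\xi F],\qquad D_\xi F:=\partial_tF(\varphi+t\check u)|_{t=0},
\end{equation}
and this extends to complex $u$ by linearity. We use it when $F$ is $\prod_kU_{\alpha_k}(z_k)e^{-\M(f)}$ times a polynomial in variables like $\xi$, in the $U_{\gamma e_i}(x)$, and in integrals of bounded functions against $f\M_i$. Differentiation is then justified by \eqref{eq:girsanov} and \eqref{eq:damp}.

For $\xi=\ps{\beta,\partial^{m+1}\varphi_s(z)}$ we have
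\begin{equation}\label{eq:shift}
D_\xi\varphi_\eps(y)=-\tfrac12\beta\,\partial^mK_s(z-y).
\end{equation}
If $\xi'$ has the same form, with the same $z$ and $s$, then $D_\xi\xi'=0$ by rotation invariance. Thus
\begin{equation}\label{eq:powers}
\nu[\xi^nF]=\nu[D_\xi^nF]
\end{equation}
for every linear combination $\xi$ of these variables. Recall that powers of linear forms span all polynomials.

For a polynomial $P$ in the coordinates of $J,\partial J,\dots$, write $P_s(z)=P[\partial\varphi_s](z)$. By \eqref{eq:powers}, $[P_s(z_l)]_f$ depends on $s$ only through the values of \eqref{eq:shift} at the $z_k$ and on the support of $f$. So \eqref{eq:K} gives
\begin{equation}\label{eq:scalefree}
[P_s(z_l)]_f=[P_\eps(z_l)]_f\qquad\text{if }\eps\le s\le R\text{ and }f=0\text{ on }D(z_l,s+\eps).
\end{equation}

\subsection{The field near a marked point}
Fix $l\in\{0,\dots,N\}$, take $z_l$ as the origin, and write $\alpha=\alpha_l$ and $D_r=D(0,r)$. Let $X^\circ$ be $X$ minus its average $\bar X$ on $\partial D_R$, and set
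\[
\psi=X^\circ-\alpha\ell_\eps+\cc .
\]

\begin{lemma}\label{lem:local}
If $\Phi$ depends only on the field in $D_R$, then
\[
[\Phi]_f=\int_{\mathfrak a}\E\Big[\big(\Phi\,e^{-\M(f\one_{D_{R/2}})}\big)(\psi)\,F_{\cc}\Big]d\cc ,
\]
where $F_{\cc}$ depends only on $X^\circ$ outside $D_{R/2-\eps}$, and $\int\Lambda\|F_{\cc}\|_p\,d\cc\lesssim1$ for every $p<\infty$.
\end{lemma}

\begin{proof}
In \eqref{eq:girsanov}, replace $\cc$ by $\cc-\bar X$ and apply Girsanov's theorem to the resulting factor $e^{-\ps{\bar\alpha,\bar X}}$. After a translation of $\cc$, the field becomes $\psi+v+\bar\alpha\ln_+(|x|/R)$. Here $v=-\sum_{k\ne l}\alpha_k\ell_\eps(\cdot-z_k)+\text{const}$ is harmonic in $D_{2R}$, and $v(0)=0$.

Let $\tilde v$ be smooth, supported in $D_{2R}$, and equal to $v$ on $D_R$. It has zero mean on $\partial D_R$. Girsanov's theorem removes $\tilde v$ from the field, at the price of a density proportional to $\exp(-\frac1{2\pi}\int\ps{\Delta\tilde v,X^\circ})$. This density lies in every $L^p$, and depends only on $X^\circ$ outside $D_R$. Let $F_{\cc}$ be its product with $e^{\ps{\bar\alpha,\cc}}e^{-\M(f\one_{\C\setminus D_{R/2}})}$ and the constant prefactor. The bound follows from \eqref{eq:damp}.
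\end{proof}

Define $\|\Phi\|_p^*=\sup_{\cc}\Lambda^{-1}\E[|\Phi(\psi)|^p]^{1/p}$. H\"older's inequality gives
\begin{equation}\label{eq:crude}
|[\Phi]_f|\lesssim\|\Phi\|_p^*\qquad(p>1).
\end{equation}

Decompose $X^\circ=b(\ln|x|)+Y$, where $b$ is the circle average. For $x=e^{t+\mathrm i\vartheta}$ and $x'=e^{t'+\mathrm i\vartheta'}$,
\[
-\ln|x-x'|=-\max(t,t')+\sum_{m\ge1}\frac1me^{-m|t-t'|}\cos m(\vartheta-\vartheta').
\]
So $b$ is a two-sided Brownian motion vanishing at $\ln R$, and $Y=\sum_{m\ge1}(y_m(t)e^{\mathrm im\vartheta}+\overline{y_m(t)}e^{-\mathrm im\vartheta})$. The $y_m$ are stationary $\mathfrak a\otimes\C$-valued Ornstein--Uhlenbeck processes of rate $m$, independent of each other and of $b$.

The second Seiberg bound enters only through the following familiar estimate (compare \cite{DKRV}), proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:mass}
There is $\zeta>0$ such that, for the field $\psi$ and $\eps\le r\le R/10$, we have $\E[1\wedge\M(D_r)]\lesssim\Lambda r^\zeta$. If $\alpha=0$, this also holds with $r^2$ in place of $r^\zeta$.
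\end{lemma}

\subsection{Observables with spin}
Say that $\Phi$ has \emph{spin} $n$ if $\Phi(\phi(e^{\mathrm i\vartheta}\cdot))=e^{\mathrm in\vartheta}\Phi(\phi)$ for all fields $\phi$ and all angles $\vartheta$.

\begin{proposition}\label{prop:spin}
Let $4\eps\le r\le R/10$, and let $f$ be a cutoff equal to $\one_{|x|>r}$ on $D_R$. If $\Phi$ has spin $n\ge0$ and depends only on the field in $D_{r+\eps}$, then for every $\tau>0$,
\[
|[\Phi]_f|\lesssim r^{n-\tau}\|\Phi\|_2^* .
\]
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:local} and freeze $\cc$ and $b$. Write $\E'$ and $\|\cdot\|'_p$ for the expectation and norms over $Y$. Let $\F_{\le a}$ and $\F_{\ge a}$ be generated by $Y$ on $\{|x|\le a\}$ and on $\{|x|\ge a\}$. Conditioning on them preserves spin. In Steps 1 and 2, $a\le a'$ and $\Psi\in L^2(\F_{\le a})$ has spin $n$.

\emph{Step 1: no potential.} By the Markov property, $\E'[\Psi|\F_{\ge a'}]$ is a function of the $y_m(\ln a')$. It is obtained by applying the Ornstein--Uhlenbeck semigroup for time $\ln(a'/a)$ to $\E'[\Psi|\F_{\ge a}]$. The Wick monomials in the coordinates of the $y_m$ and $\overline{y_m}$ form an orthogonal eigenbasis. A monomial of degree $p_m$ in $y_m$ and $p'_m$ in $\overline{y_m}$ has spin $\sum m(p_m-p_m')$ and eigenvalue $(a/a')^{\sum m(p_m+p'_m)}$. Therefore $\|\E'[\Psi|\F_{\ge a'}]\|'_2\le(a/a')^n\|\Psi\|'_2$.

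\emph{Step 2: the unmollified potential.} Let $\M^0=\M^0_1+\M^0_2$ be the limit of $\M$ as the mollification is removed, and let $\A=\{a<|x|<a'\}$. We claim that
\begin{equation}\label{eq:trotter}
\big\|\E'[\Psi e^{-\M^0(\A)}|\F_{\ge a'}]\big\|'_2\le(a/a')^n\|\Psi\|'_2 .
\end{equation}
By martingale convergence, $\M^0(\A)$ is the almost sure limit of its conditional expectations given $b,y_1,\dots,y_L$. Each of these is an integral $\int_{\ln a}^{\ln a'}v(t,y_1(t),\dots,y_L(t))dt$, with $v\ge0$ continuous and rotation invariant, and so is a limit of Riemann sums. By dominated convergence we may thus replace $e^{-\M^0(\A)}$ by a finite product of rotation invariant factors in $[0,1]$, each depending on $Y$ on a single circle. Such a factor preserves spin and does not increase the norm. Applying Step 1 between consecutive circles proves \eqref{eq:trotter}.

If $a'\ge3a$, the mollification can be treated as a perturbation. For $\Psi'\in L^2(\F_{\ge a'})$, the Markov property and Theorem~\ref{thm:nelson} give $\|\Psi\Psi'\|'_{3/2}\le\|\Psi\|'_2\|\Psi'\|'_2$. By duality, for any random variable $\Theta$,
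\begin{equation}\label{eq:perturb}
\big\|\E'[\Psi\Theta|\F_{\ge a'}]\big\|'_2\le\|\Theta\|'_3\|\Psi\|'_2 .
\end{equation}

\emph{Step 3: the mollified potential.} Let $a_j=4^jr$, and let $j_*$ be the largest index with $a_{j_*}\le R/2$. Put $\A_j=\{a_j<|x|<a_{j+1}\}$ and $\A_j^-=\{a_j+\eps<|x|<a_{j+1}-\eps\}$. Define
\[
\Phi_0=\Phi(\psi),\qquad\Phi_{j+1}=\E'\big[\Phi_je^{-\M(\A_j)}\,\big|\,\F_{\ge a_{j+1}-\eps}\big].
\]
Each $\Phi_j$ has spin $n$ and, by the Markov property, is $\F_{\le a_j+\eps}$-measurable. The potential outside $D_{a_j}$ and the factor $F_{\cc}$ are $\F_{\ge a_j-\eps}$-measurable for $j\le j_*$. So the $\E'$-expectation in Lemma~\ref{lem:local} has modulus at most $\|\Phi_{j_*}\|'_2\|F_{\cc}\|'_2$.

Since $|e^{-x}-e^{-y}|\le1\wedge|\ln(x/y)|$, we have
\[
\big\|e^{-\M(\A_j)}-e^{-\M^0(\A_j^-)}\big\|'_3\le\sigma_j:=\Big\|1\wedge\sum_{i=1,2}\Big|\ln\frac{\M_i(\A_j)}{\M_i^0(\A_j^-)}\Big|\Big\|'_3 .
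\]
The radii of $\A_j^-$ have ratio at least $3$. Hence \eqref{eq:trotter} and \eqref{eq:perturb} give
\[
\|\Phi_{j+1}\|'_2\le\pi_j\|\Phi_j\|'_2,\qquad\pi_j=\Big(\frac{a_j+\eps}{a_{j+1}-\eps}\Big)^n+\sigma_j .
\]
Adding a constant to the field does not change $\sigma_j$. So $\sigma_j$ depends only on the increments of $b$ over $[\ln(a_j-\eps),\ln(a_{j+1}+\eps)]$. The $\pi_j$ with $j$ even are therefore independent, and so are those with $j$ odd. By scale invariance, the law of $\sigma_j$ depends only on $\eps/a_j\le4^{-j-1}$. By Theorem~\ref{thm:gmc}, $\sigma_j\to0$ in probability as this ratio tends to $0$. Thus $\|\pi_j\|_8\to4^{-n}$ as $j\to\infty$, uniformly in $\eps$ and $r$. Separating even and odd indices by the Cauchy--Schwarz inequality,
\[
\Big\|\prod_{j<j_*}\pi_j\Big\|_4\le\prod_{j<j_*}\|\pi_j\|_8\lesssim4^{-j_*(n-\tau)}\lesssim r^{n-\tau}.
\]
Average over $b$ using H\"older's inequality with exponents $2,4,4$, and integrate over $\cc$.
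\end{proof}

\subsection{Convergence of the regularized correlation functions}
Give $\partial^mJ$ the \emph{level} $m+1$. If $P$ is homogeneous of level $n$, then $P_s(0)$ has spin $n$. For the field $\psi$, the radial part does not contribute to $P_s(0)$, so scaling gives $\|P_s(0)\|_p\lesssim s^{-n}$ for all $p<\infty$.

\begin{proposition}\label{prop:limit}
Let $P$ be homogeneous of level $n$, with $n\le2$ if $l\ge1$ and $n\le3$ if $l=0$. Let $f=\prod_{k=0}^N\theta_{r_k}(\cdot-z_k)$, with $r_k\ge0$. As $(\eps,r_0,\dots,r_N)\to0$, the quantities $[P_\eps(z_l)]_f$ and $[P_\eps(z_l)]_{\varpi_\eps f}$ converge to the same limit, locally uniformly in $z_l$.
\end{proposition}

\begin{proof}
We drop the argument $z_l=0$, and write $f^r=f\one_{|x|>r}$ and $r_*=\max(r_l,4\eps)$. Let $r_*\le r\le r'\le2r\le R/10$. Let $g=f^r$; when $r=r_*$ we also allow $g=f$. By \eqref{eq:scalefree}, or trivially when $r=4\eps$, we may replace $P_\eps$ by $P_{r/4}$ under both cutoffs $g$ and $f^{r'}$. Hence
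\begin{equation}\label{eq:telescope}
[P_\eps]_g-[P_\eps]_{f^{r'}}=\Big[P_{r/4}\big(e^{-\M(g\one_{D_{r'}})}-1\big)\Big]_{f^{r'}} .
\end{equation}
The observable on the right has spin $n$. Its norm $\|\cdot\|_2^*$ is $O(r^{-n+\zeta/4})$, by the Cauchy--Schwarz inequality and Lemma~\ref{lem:mass}. By Proposition~\ref{prop:spin}, \eqref{eq:telescope} is $O(r^{\zeta/8})$.

The identity \eqref{eq:telescope} also holds with all cutoffs multiplied by $\varpi_\eps$. Multiplying $x,y\ge0$ by factors $1+O(\eps^2)$ changes $(e^{-x}-1)e^{-y}$ by $O(\eps^2(1\wedge x)e^{-y/2})$. So the right-hand side changes by at most a constant times
\[
\eps^2\big[|P_{r/4}|\,(1\wedge\M(D_{r'}))\big]_{f^{r'}/2}\lesssim r^{2-n+2\zeta/3}.
\]
Here we used \eqref{eq:crude} with $p=\frac43$, and H\"older's inequality with $\frac34=\frac1{12}+\frac23$. The exponent is positive for $n\le2$. For $n=3$ we have $\alpha=0$, so we may replace $\zeta$ by $2$, and it is again positive.

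Summing over dyadic scales, there is $\zeta'>0$ such that, for $r_*\le\varrho\le R/20$,
\[
\big|[P_\eps]_f-[P_{\varrho/4}]_{f^\varrho}\big|+\big|[P_\eps]_{\varpi_\eps f}-[P_{\varrho/4}]_{\varpi_\eps f^\varrho}\big|\lesssim\varrho^{\zeta'}.
\]
It remains to show that, for fixed $\varrho$, the terms containing $P_{\varrho/4}$ have a common limit. In \eqref{eq:girsanov}, $P_{\varrho/4}$ converges in every $L^p$. The masses $\M(f^\varrho)$ and $\M(\varpi_\eps f^\varrho)$ have the same limit in probability. Indeed, Theorem~\ref{thm:gmc} applies away from the $z_k$. Near each $z_k$ the field differs from the corresponding $\psi$ by a fixed random constant and a bounded function, so the mass there is uniformly small by Lemma~\ref{lem:mass}. We conclude by dominated convergence and \eqref{eq:damp}. The argument is unchanged if $z_l$ varies along a convergent sequence, which gives local uniformity.
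\end{proof}

By \eqref{eq:dictionary}, all the limits in Theorem~\ref{thm:main} exist. Moreover, for $f=1$ we have the exact identity $\partial_{z_l}[1]_f=[\ps{\alpha_l,\partial\varphi_\eps(z_l)}]_f$. The real function $[1]_f$ and its derivative both converge locally uniformly. So $\ps\V$ is $C^1$ in $z_l$ and, with $f$ as in Proposition~\ref{prop:limit},
\begin{equation}\label{eq:derivative}
\partial_{z_l}\ps\V=\lim\,[\ps{\alpha_l,\partial\varphi_\eps(z_l)}]_f .
\end{equation}

\section{Ward identities}\label{sec:ward}

\subsection{Polar parts of the currents}
Let $\mathbf A$ be either $\mathbf T$ or $\mathbf W$. When $\mathbf A=\mathbf T$, set
\[
\Pi_\alpha[J](x)=\frac{\Delta_\alpha}{(z_0-x)^2}+\frac{\ps{\alpha,J(x)}}{z_0-x},\qquad S_i[J](x)=\frac1{z_0-x}.
\]
When $\mathbf A=\mathbf W$, set
\begin{align*}
\Pi_\alpha[J](x)&=-\frac18\Big(\frac{w(\alpha)}{(z_0-x)^3}+\frac{\mathbf W_{-1}^\alpha[J](x)}{(z_0-x)^2}+\frac{\mathbf W_{-2}^\alpha[J](x)}{z_0-x}\Big),\\
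S_i[J](x)&=\frac{(-1)^i}8\Big(\frac q{(z_0-x)^2}+\frac{4\ps{\omega_{3-i},J(x)}}{z_0-x}\Big).
\end{align*}
The next lemma contains all the algebra in the proof.

\begin{lemma}\label{lem:algebra}
\textup{(i)} If $J$ is holomorphic near $x$, the polar part at $x$ of $z_0\mapsto\mathbf A[J-\frac\alpha{2(\cdot-x)}](z_0)$ is $\Pi_\alpha[J](x)$.

\textup{(ii)} For every smooth $J$, we have $\Pi_{\gamma e_i}[J]=(\partial+\gamma\ps{e_i,J})S_i[J]$.
\end{lemma}

\begin{proof}
(i) Insert $-\frac\alpha{2t}+J(x)+t\,\partial J(x)+O(t^2)$, with $t=z_0-x$, into \eqref{eq:currents}. For $\mathbf T$, the coefficients of $t^{-2}$ and $t^{-1}$ are $\Delta_\alpha$ and $\ps{\alpha,J}$. For $\mathbf W$, those of $t^{-3}$, $t^{-2}$ and $t^{-1}$ are
\begin{gather*}
\tfrac{q^2}8\ps{h_2,\alpha}-\tfrac q{16}\sB(\alpha,\alpha)-\tfrac1{24}\sC(\alpha,\alpha,\alpha),\qquad\tfrac q8\sB(\alpha,J)+\tfrac14\sC(\alpha,\alpha,J),\\
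\tfrac q8\big(\sB(\alpha,\partial J)-\sB(\partial J,\alpha)\big)+\tfrac14\sC(\alpha,\alpha,\partial J)-\tfrac12\sC(\alpha,J,J).
\end{gather*}
The first equals $-w(\alpha)/8$, because $\sB(u,u)=2u_2(u_1-u_3)$. The other two agree with \eqref{eq:desc}.

(ii) For $\mathbf T$ this is $\Delta_{\gamma e_i}=1$. For $\mathbf W$, put $\alpha=\gamma e_i$ and $\phi=\ps{\omega_{3-i},J}$. We have
\[
\begin{array}{c|cccc}
&\sB(\alpha,u)&\sB(u,\alpha)&\sC(\alpha,\alpha,u)&\sC(\alpha,u,u)\\\hline
i=1&\gamma(u_3-2u_1)&\gamma(u_2-u_1)&-\gamma^2u_3&-u_3\ps{\alpha,u}\\
i=2&\gamma(u_1-2u_3)&\gamma(u_2-u_3)&-\gamma^2u_1&-u_1\ps{\alpha,u}
\end{array}
\]
Using $q\gamma=\gamma^2+2$ and $u_1+u_2+u_3=0$, we find
\[
\big(w(\alpha),\ \mathbf W^\alpha_{-1}[J],\ \mathbf W^\alpha_{-2}[J]\big)=(-1)^{i+1}\big(2q,\ q\ps{\alpha,J}+4\phi,\ 4\partial\phi+4\ps{\alpha,J}\phi\big),
\]
which is the claim.
\end{proof}

From now on $f=\prod_{k=0}^N\theta_r(\cdot-z_k)$, with $8\eps\le r\le R/40$. Define
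\[
\mathcal D_{\eps,r}=\Big[\mathbf A[\partial\varphi_\eps](z_0)-\sum_{k=1}^N\Pi_{\alpha_k}[\partial\varphi_\eps](z_k)\Big]_f,\qquad
\mathcal B_{\eps,r}=\sum_{i=1,2}\Big[\int\partial f\;S_i[\partial\varphi_\eps]\,d\M_i\Big]_f .
\]
By Proposition~\ref{prop:limit} and \eqref{eq:derivative}, as $(\eps,r)\to0$, $\mathcal D_{\eps,r}$ converges to the difference between the two sides of \eqref{eq:wardT} or \eqref{eq:wardW}. We show that $\mathcal D_{\eps,r}$ is close to $\mathcal B_{\eps,r}$, and that $\mathcal B_{\eps,r}$ is small.

\subsection{The identities with holes}
In this subsection $r$ is fixed, and constants may depend on it. A \emph{particle} is a pair $(x,i)$, with position $x\in\operatorname{supp}f$ and type $i\in\{1,2\}$. A finite configuration $\x$ of particles generates the function
\[
J_\x(z)=-\frac12\sum_{k=1}^N\alpha_kK(z-z_k)-\frac12\sum_{(x,i)\in\x}\gamma e_iK(z-x).
\]
Let $\rho_m$ be the measure on $m$-tuples of particles $(x_a,i_a)$ with density $[\prod_a\mu_{i_a}f(x_a)U_{\gamma e_{i_a}}(x_a)]_f$. Its total mass is $[\M(f)^m]_f\lesssim[1]_{f/2}\lesssim1$. Put
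\[
d(\x)=\eps+\min\big(1,\ |x-y|:(x,1),(y,2)\in\x\big).
\]
We need the following bounds, proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:gas}
Let $m\le3$ and $p=1+\gamma^2/4$. Then $\int d^{-2p}\,\mathrm d\rho_m\lesssim1$. The $\rho_m$-measure of the set where two particles are within distance $2\eps$ tends to $0$ with $\eps$.
\end{lemma}

\begin{proposition}\label{prop:bulk}
For fixed $r$, we have $\mathcal D_{\eps,r}-\mathcal B_{\eps,r}\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: passing to particles.} Any function $H$ of configurations can be written as $H(\x)=\sum_{\y\subset\x}\widehat H(\y)$, with $\widehat H(\x)=\sum_{\y\subset\x}(-1)^{|\x\setminus\y|}H(\y)$. If $\widehat H$ is bounded and vanishes on large configurations, set
\[
\mathcal E\{H\}=\sum_{m\ge0}\frac{(-1)^m}{m!}\int\widehat H\,\mathrm d\rho_m .
\]
Gaussian integration by parts says that, for every polynomial $P$,
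\begin{equation}\label{eq:gas1}
\big[P[\partial\varphi_\eps](z)\big]_f=\mathcal E\big\{P[J_\x](z)\big\}.
\end{equation}
To check this, take $P=\xi^n$ with $\xi$ linear. Let $h=D_\xi\varphi_\eps$ and $h_0=\sum_k\ps{\alpha_k,h(z_k)}$. By \eqref{eq:shift}, $\xi[J_\x]=h_0+\sum_{(x,i)\in\x}\gamma\ps{e_i,h(x)}$. So the function $H=e^{t\xi[J_\x]}$ has $\widehat H(\x)=e^{th_0}\prod_{(x,i)\in\x}(e^{t\gamma\ps{e_i,h(x)}}-1)$. On the other hand, shifting $\varphi_\eps$ by $th$ multiplies $\prod_kU_{\alpha_k}(z_k)e^{-\M(f)}$ by
\[
e^{th_0}\exp\Big(-\sum_i\int\big(e^{t\gamma\ps{e_i,h}}-1\big)f\,d\M_i\Big).
\]
Comparing coefficients of $t^n$ and using \eqref{eq:powers} gives \eqref{eq:gas1}.

The same formula holds with an extra insertion $U_{\gamma e_i}(x)$, which adds the particle $(x,i)$ to $\x$. Also, if $H(\x)=\sum_{\mathrm p\in\x}H_{\mathrm p}(\x\setminus\mathrm p)$, then $\widehat H(\x)=\sum_{\mathrm p\in\x}\widehat H_{\mathrm p}(\x\setminus\mathrm p)$. Hence
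\begin{equation}\label{eq:gas2}
\mathcal E\Big\{\sum_{(x,i)\in\x}\Pi_{\gamma e_i}[J_\x](x)\Big\}=-\sum_i\mu_i\int f(x)\big[\Pi_{\gamma e_i}[\partial\varphi_\eps](x)\,U_{\gamma e_i}(x)\big]_f\,d^2x=\mathcal B_{\eps,r}.
\end{equation}
For the last equality, Lemma~\ref{lem:algebra}(ii) identifies the bracket with $\partial_x[S_i[\partial\varphi_\eps](x)U_{\gamma e_i}(x)]_f$, and we integrate by parts. There is no term at infinity: by \eqref{eq:gas1} and the finiteness of the $\rho_m$, this function and its $\partial$-derivative are integrable there. Therefore $\mathcal D_{\eps,r}-\mathcal B_{\eps,r}=\mathcal E\{H\}$, where
\[
H(\x)=\mathbf A[J_\x](z_0)-\sum_{k=1}^N\Pi_{\alpha_k}[J_\x](z_k)-\sum_{(x,i)\in\x}\Pi_{\gamma e_i}[J_\x](x).
\]
Each term involves at most three particles at a time, so $\widehat H(\x)=0$ when $|\x|>3$.

\emph{Step 2: partial fractions.} Suppose the particles of $\x$ are more than $2\eps$ apart. Let $J^0$ be the rational function obtained from $J_\x$ by replacing $K(z)$ by $1/z$. By \eqref{eq:K}, $J_\x=J^0$ near $z_0$. At each $z_k$ with $k\ge1$ and at each particle, $J_\x$ and $\partial J_\x$ take the values of the regular part of $J^0$ and of its derivative. The rational function $\mathbf A[J^0]$ vanishes at infinity, so it is the sum of its polar parts. By Lemma~\ref{lem:algebra}(i), $H(\x)=0$. The same holds for all subconfigurations, so $\widehat H(\x)=0$.

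\emph{Step 3: close particles.} We claim that $|H(\x)|\lesssim d(\x)^{-2}$ for $|\x|\le3$. The same bound for $\widehat H$ follows. The terms at $z_0,\dots,z_N$ are bounded, since the particles avoid the holes. By Lemma~\ref{lem:algebra}(ii), the last sum in $H$ equals
\[
\sum_{(x,i)\in\x}\big(\partial S_i(x)+\gamma\ps{e_i,J_\x(x)}S_i(x)\big),\qquad S_i=S_i[J_\x].
\]
Since $\ps{\omega_{3-i},e_i}=0$, the function $S_i$ does not involve particles of type $i$. From \eqref{eq:K} we also get $|K(u)-K(u')|\lesssim|u-u'|(\eps+|u|\wedge|u'|)^{-2}$. So, at particles $x,x'$ of type $i$,
\[
|S_i(x)|\lesssim d^{-1},\qquad|\partial S_i(x)|\lesssim d^{-2},\qquad|S_i(x)-S_i(x')|\lesssim|x-x'|\,d^{-2}.
\]
The only contributions to $\ps{e_i,J_\x(x)}$ that are not $O(d^{-1})$ come from other particles $x'$ of type $i$. As $K$ is odd, the corresponding terms add in pairs to $-\gamma^2K(x-x')(S_i(x)-S_i(x'))=O(d^{-2})$. This proves the claim.

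Thus $|\widehat H|\lesssim d^{-2}$, and $\widehat H$ vanishes unless two particles are within distance $2\eps$. H\"older's inequality and Lemma~\ref{lem:gas} give $\mathcal E\{H\}\to0$.
\end{proof}

\subsection{Closing the holes}
The function $\partial f$ is supported on $N+1$ annuli. Consider the one around $z_l$, and take $z_l$ as the origin. There $\partial f=\chi/x$, where $\chi$ is radial and supported in $\{r/2\le|x|\le r\}$. We have $|\chi|^2\lesssim\theta_r$, because a nonnegative function with bounded second derivative satisfies $\theta'^2\lesssim\theta$.

Fix $i$ and put $j=3-i$. For $x$ in this annulus, apply \eqref{eq:ibp} to $\ps{\omega_j,\partial\varphi_\eps(x)-\partial\varphi_{r/8}(x)}$. By \eqref{eq:shift}, the shift of $\varphi_\eps$ is parallel to $\omega_j$ and supported within distance $r/4$ of $x$. It affects neither $U_{\gamma e_i}(x)$ nor the $U_{\alpha_k}(z_k)$. So in $\mathcal B_{\eps,r}$ we may replace $\ps{\omega_j,\partial\varphi_\eps(x)}$ by
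\[
\Xi(x)=\ps{\omega_j,\partial\varphi_{r/8}(x)}+\frac\gamma2\int(K-K_{r/8})(x-y)\,\theta_r(y)\,\M_j(dy).
\]
The following bound, uniform in $\eps$ and $r$, is proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:edge}
Let $g$ be deterministic with $|g|\lesssim|\chi|$, and let $\Phi=\int g\,d\M_i$ or $\Phi=\int g\,r\Xi\,d\M_i$. Then $\|\Phi\,e^{-\M(\theta_r\one_{D_{4r}})}\|^*_2\lesssim r^{\zeta/2}$.
\end{lemma}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
For such $\Phi$, we have $[\Phi]_f=[\Phi\,e^{-\M(\theta_r\one_{D_{4r}})}]_{f\one_{|x|>4r}}$. By Lemma~\ref{lem:edge} and \eqref{eq:crude}, this is $O(r^{\zeta/2})$. If $\Phi$ has spin $n$, Proposition~\ref{prop:spin} improves this to $O(r^{n+\zeta/4})$. In particular, for $1\le n\le3$, the terms
\begin{equation}\label{eq:edgeterms}
\Big[\int x^{-n}\chi\,d\M_i\Big]_f\qquad\text{and}\qquad\Big[\int x^{1-n}\chi\,\Xi\,d\M_i\Big]_f
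\end{equation}
are $O(r^{\zeta/4})$, since each observable is $r^{-n}$ times such a $\Phi$ of spin $n$.

If $l=0$, then $z_0-x=-x$, and the annulus contributes a fixed linear combination of the terms \eqref{eq:edgeterms}. If $l\ge1$, expand the coefficients $(z_0-x)^{-1}$ and $(z_0-x)^{-2}$ of $S_i$ to first order at $x=0$. The Taylor polynomials give terms \eqref{eq:edgeterms} and a multiple of $[\int\chi\,d\M_i]_f$. That last term and the remainders have the form $[\Phi]_f$, with $\Phi$ as in Lemma~\ref{lem:edge}. Hence $|\mathcal B_{\eps,r}|\lesssim r^{\zeta/4}$.

By Proposition~\ref{prop:bulk}, $\limsup_{\eps\to0}|\mathcal D_{\eps,r}|\lesssim r^{\zeta/4}$. The limit of $\mathcal D_{\eps,r}$ as $(\eps,r)\to0$ is therefore zero, which proves \eqref{eq:wardT} and \eqref{eq:wardW}.
\end{proof}

\section{Auxiliary moment bounds}\label{sec:aux}
Two of the proofs use scaling. For $\eps\le r\le R/10$, put $\hat\eps=\eps/5r$. On the unit disc,
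\[
\psi(5rx)+Q\ln(5r)=\hat X(x)-\alpha\ell_{\hat\eps}(x)+\hat\cc,\qquad\hat\cc=\cc+b(\ln5r)+(Q-\alpha)\ln(5r),
\]
where $\hat X$ has covariance $-\ln|x-y|$ and is independent of $\hat\cc$. Since $\gamma\ps{e_i,Q}=2+\gamma^2$, the dilation turns $\M_i$ into $\lambda_i\hat\M_i$. Here $\lambda_i=e^{\gamma\ps{e_i,\hat\cc}}$, and $\hat\M_i$ is built from $\hat X-\alpha\ell_{\hat\eps}$ with mollification scale $\hat\eps$. By the second Seiberg bound, we can fix a small $t\in(0,1)$ and $\zeta>0$ such that, for both $i$ and every marked point,
\begin{equation}\label{eq:lambda}
\E[\lambda_i^t]\lesssim e^{t\gamma\ps{e_i,\cc}}\,r^{t\gamma\ps{e_i,Q-\alpha}-t^2\gamma^2}\lesssim\Lambda r^\zeta .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Let $E=D_r\setminus D_{r/2}$ if $r>2\eps$, and $E=D_r$ if $\eps\le r\le2\eps$. The rescaled set has bounded expected $\hat\M_i$-mass. By Jensen's inequality and \eqref{eq:lambda}, $\E[\M(E)^t]\lesssim\Lambda r^\zeta$. Sum over dyadic scales, using $1\wedge\sum_jx_j\le\sum_jx_j^t$. If $\alpha=0$, simply use $\E[\M(dx)]\lesssim\Lambda\,d^2x$ on $D_{R/2}$.
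\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gas}]
Let $x,y\in\operatorname{supp}f$. In \eqref{eq:girsanov}, Girsanov's theorem removes the insertion $U_{\gamma e_1}(x)U_{\gamma e_2}(y)$. Since $\ps{e_1,e_2}=-1$, the resulting factor is $\lesssim\Lambda^2\hat g(x)\hat g(y)(|x-y|+\eps)^{\gamma^2}$. Fix three distant discs on which $f=1$. One of them is far from both $x$ and $y$, and near it the shift is uniformly bounded. By \eqref{eq:damp},
\[
[U_{\gamma e_1}(x)U_{\gamma e_2}(y)]_{f/2}\lesssim\hat g(x)\hat g(y)(|x-y|+\eps)^{\gamma^2}.
\]
Integrating out a third particle gives a factor $\M(f)$, and $\M(f)e^{-\M(f)}\lesssim e^{-\M(f)/2}$. As $\gamma^2-2p=\gamma^2/2-2\in(-2,0)$, the first claim follows.

The measure in the second claim is $\lesssim[\,1\wedge\sup_x\M(f\one_{D(x,2\eps)})]_{f/2}$. In \eqref{eq:girsanov}, $f\M$ converges weakly in probability to a finite measure without atoms. So the supremum tends to $0$ in probability, and we conclude by dominated convergence.
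\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let $\mathsf m=\M(\theta_r\one_{D_{4r}})$, $\A=\{r/4\le|x|\le2r\}$ and $\A'=\{3r\le|x|\le4r\}$. By the Cauchy--Schwarz inequality, \eqref{eq:K} and $|g|^2\lesssim\theta_r$,
\[
|\Phi|^2\lesssim\mathsf m\int_\A\big(1+|r\partial\psi_{r/8}|^2\big)d\M_i+\mathsf m^2\iint_{\A^2}\frac{r^2\,\M_1(dx)\M_2(dy)}{(|x-y|+\eps)^2}.
\]
Also $(\mathsf m+\mathsf m^2)e^{-2\mathsf m}\lesssim e^{-\M(\A')}$. Rescale, condition on $\hat\cc$, and remove the one or two vertex operators by Girsanov's theorem.

In the single integral, this gives a factor $\lesssim\lambda_i$, and the rescaled variable $r\partial\psi_{r/8}(x)$ remains a Gaussian with bounded mean and variance. In the double integral, it gives a factor $\lesssim\lambda_1\lambda_2(|x-y|+\hat\eps)^{\gamma^2}$, which makes the singularity uniformly integrable. In both cases the shift is bounded near the rescaled $\A'$. By \eqref{eq:damp}, with $\hat\cc$ in place of $\cc$, and the Cauchy--Schwarz inequality,
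\[
\E\big[|\Phi|^2e^{-2\mathsf m}\,\big|\,\hat\cc\big]\lesssim\frac{\lambda_i+\lambda_1\lambda_2}{(1+\lambda_1+\lambda_2)^2}\lesssim\lambda_1^t+\lambda_2^t .
\]
Now apply \eqref{eq:lambda}.
\end{proof}

\end{document}
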